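# AN EXACT MINIMAL RADIUS FOR COLLAPSING SHELLS IN QUANTUM GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exactly quantized lightlike shell of Hájíček and Kiefer. Their wave packets vanish at zero radius, but have infinite expected curvature. Keeping the Hilbert space, the Hamiltonian and scale covariance, we construct factor orderings of the radius for which a shell of energy at most $E$ is never found below the radius $c\hbar/E$. Here $c>0$ is any prescribed number. Every state bounces, and expected curvatures are bounded by moments of the energy, uniformly in time. The new orderings agree with the original one to all orders in $\hbar$. The difference can be made of order $\exp(-|D/\hbar|^\alpha)$, where $D$ generates dilatations, for each $\alpha<1$ but not for $\alpha=1$.

---

Whether quantization removes the singularities of general relativity cannot yet be decided in a full theory. It can be decided in exactly soluble models, once one has said what removal means. A weak requirement is that the wave function vanish at the singular configuration. A much stronger one is that a whole neighborhood of this configuration be inaccessible at all times. In this essay we establish the second property for a model in which the first is known.

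The model is a self-gravitating spherical shell of lightlike matter. Hájíček and Kiefer [1], building on [2, 3], gave it a unitary quantum dynamics and found a family of wave packets that vanish at $r=0$ and re-expand. Kiefer and Schmitz [4] later treated a dust cloud, with general wave packets and a two-parameter family of factor orderings. In the related Friedmann models, the choice of ordering [5], the repulsive potential of affine quantization [6], and expectation values of the curvature [7] have been studied. In these continuum theories the probability of a small radius decreases generically like a power, so that sufficiently high inverse moments of the radius diverge. Loop quantization yields a bounded density in cosmology [8], and has recently given a bounce at Planckian density for dust shells [9]. It does so by introducing a discrete geometry with a new length scale.

We shall show that a strictly forbidden region needs neither discreteness nor a new scale. For every pure number $c>0$ there is a scale-covariant ordering of the radius such that

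$$
\mathrm{Prob}_t(r<\varepsilon)\;\le\;\mathrm{Prob}(M>c\hbar/\varepsilon)
\tag{1}
$$

for *every state, every time $t$ and every $\varepsilon>0$*, where $M$ is the energy. For states of bounded energy, the right-hand side is exactly zero when $\varepsilon$ is small. We shall also determine how close such an ordering can be to that of [1]. The speed of light is set to one, and so is $\hbar$ unless it is displayed.

We first recall the reduced theory [1–3]. The shell has null coordinates $u,v$, and its momenta obey the constraint $p_up_v=0$. Its time and radius are $t=(u+v)/2$ and $r=(v-u)/2$. The energy $M=-p_u-p_v$ and the dilatation $D=up_u+vp_v$ are Dirac observables. Group quantization represents them on $L^2(\mathbf R_+,dp/p)$ by

$$
M\psi=p\,\psi,\qquad D\psi=-ip\,\frac{d\psi}{dp},\qquad \psi_t=e^{-iMt}\psi .
\tag{2}
$$

All of this will be retained. The classical radius at $t=0$ satisfies $r^2=D^2/M^2$, and here an ordering must be chosen. The usual choices are

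$$
\hat r_\nu^{\,2}=M^{-1}(D^2+\nu^2)M^{-1},
\tag{3}
$$

with the self-adjoint extension whose eigenfunctions are $p\sqrt r\,J_\nu(rp)$. We allow any $\nu>-1/2$. The value $\nu=1/2$ gives the eigenfunctions $\sqrt{2p/\pi}\,\sin rp$ of [1].

The principle used in [2] to restrict the choice is that of Newton and Wigner: the radius must transform properly under dilatations. Accordingly, we call a positive self-adjoint operator $\hat r$ with trivial kernel a *radius operator* if

$$
e^{iaD}\,\hat r\,e^{-iaD}=e^{-a}\,\hat r\qquad(a\in\mathbf R).
\tag{4}
$$

This excludes a cutoff inserted by hand at some fixed length.

By (4), the pairs $(-\log\hat r,D)$ and $(\log M,D)$ obey the same Weyl relations. Since $D$ has simple spectrum, the Stone–von Neumann theorem shows that they are unitarily equivalent. The intertwining operator commutes with $D$ and is therefore a function $\Theta(D)$, with $|\Theta|=1$. The most general radius operator, and the corresponding wave function in $L^2(\mathbf R_+,dr)$, are thus

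$$
\hat r=\Theta(D)^*M^{-1}\Theta(D),\qquad
\Psi(t,r)=r^{-1/2}\,\big(\Theta(D)\psi_t\big)(1/r).
\tag{5}
$$

The Mellin transform $\tilde\psi(s)=\int_0^\infty\psi(p)p^{-is}dp/p$ turns $D$ into multiplication by $s$, and $M^{-1}$ into the shift $s\to s-i$. The ordering (3) has the known multiplier [10]

$$
\Theta_\nu(s)=\int_0^\infty J_\nu(x)\,x^{is}dx
=2^{is}\,\frac{\Gamma\big(\frac{\nu+1+is}{2}\big)}{\Gamma\big(\frac{\nu+1-is}{2}\big)} .
\tag{6}
$$

The integral converges absolutely for $1/2<\operatorname{Im}s<\nu+1$, and the last expression gives its continuation. By Stirling's formula, $|\Theta_\nu(s)|\sim|s|^{-\operatorname{Im}s}$ as $|s|\to\infty$ in any horizontal strip. We write $\Psi_\nu$ for the wave function in this ordering.

Avoidance of a singularity concerns the whole history of a system, as Craig and Singh have stressed [11]. We therefore introduce

$$
P_\varepsilon(t)=e^{iMt}\,\mathbf 1(\hat r<\varepsilon)\,e^{-iMt}
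$$

and the projector $Q_\varepsilon$ onto $\bigcap_t\ker P_\varepsilon(t)$. Its range consists of the states that never enter the region $r<\varepsilon$.

This projector can be computed for every radius operator. It commutes with the evolution, and $M$ has simple spectrum. Hence $Q_\varepsilon=q_\varepsilon(M)$ for a function $q_\varepsilon$ with values $0$ and $1$. Conjugation by $e^{iaD}$ sends $P_\varepsilon(t)$ to $P_{e^a\varepsilon}(e^at)$, so that $q_\varepsilon(p)=q_1(\varepsilon p)$. Since $Q_\varepsilon$ decreases with $\varepsilon$, the function $q_1$ agrees almost everywhere with a non-increasing one. It follows that

$$
Q_\varepsilon=\mathbf 1(M\le c/\varepsilon)
\tag{7}
$$

for some $c\ge0$. This number is finite, because otherwise $\mathbf 1(\hat r<\varepsilon)$ would vanish for all $\varepsilon$. We call it the *core constant* of $\hat r$. Since $P_\varepsilon(t)\le1-Q_\varepsilon$, inequality (1) holds with this constant, and by (7) it holds with no larger one. The question is whether $c$ can be positive.

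Let $\ell>0$. By (5) and (7), $c\ge\ell$ means that $\Theta(D)$ maps functions supported in $p\le\ell$ to functions supported in $p\le1$. By the Paley–Wiener theorem, the Mellin transforms of the latter form the Hardy space $H^2$ of the upper half-plane, and those of the former form $\ell^{-is}H^2$. The multipliers of $H^2$ are the bounded holomorphic functions. Therefore

$$
c\ge\ell\iff \ell^{-is}\Theta(s)\ \text{ has a bounded holomorphic extension to }\operatorname{Im}s>0 .
\tag{8}
$$

A function of modulus one with such an extension is called *inner*. The same condition expresses causality in scattering theory [12].

The usual orderings fail this test, and so does every ordering exponentially close to them:

$$
\Theta(s)-\Theta_\nu(s)=O(e^{-a|s|})\ \text{ for some }a>0\quad\Longrightarrow\quad c=0 .
\tag{9}
$$

To see this, suppose that $c>0$ and take $0\ne\psi\in C_0^\infty(0,c)$. The function $(\Theta_\nu(D)\psi)(q)=q^{-1}\int\psi(p)J_\nu(p/q)\,dp$ is real-analytic for $q>0$. So is $(\Theta-\Theta_\nu)(D)\psi$, because its Fourier transform in $\log q$ decays exponentially. Their sum $\Theta(D)\psi$ vanishes for $q>1$, and hence everywhere. This contradicts the unitarity of $\Theta(D)$. In particular, raising $\nu$ in (3), which adds a repulsive term proportional to $M^{-2}$, never produces a forbidden region.

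The usual orderings also leave divergences. Consider the packets of [1],

$$
\psi_{\kappa\lambda}(p)=\frac{(2\lambda)^{\kappa+1/2}}{\sqrt{(2\kappa)!}}\;p^{\kappa+1/2}e^{-\lambda p},
\qquad \kappa=1,2,\dots,\quad\lambda>0,
\tag{10}
$$

or any state of bounded energy. Expansion of the Bessel function gives

$$
\Psi_\nu(t,r)=\frac{r^{\nu+1/2}}{2^\nu\Gamma(\nu+1)}\left[\int_0^\infty\psi(p)\,p^\nu e^{-ipt}dp+O(r^2)\right].
\tag{11}
$$

For (10) the integral never vanishes. For bounded energy it is a non-zero entire function of $t$. Thus $\langle\hat r_\nu^{-k}\rangle_t=\infty$ for all $k\ge2\nu+2$, apart from isolated times in the second case.

The Kretschmann scalar just outside the shell is $K=48G^2M^2/r^6$. We define its expectation value by the positive symmetric expression $48G^2\|\hat r^{-3}M\psi_t\|^2$. Since $M\psi_{\kappa\lambda}$ is proportional to $\psi_{\kappa+1,\lambda}$, this value is infinite in the theory of [1], for every packet (10) and at every time.

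We now construct an inner function that lies close to $c^{-is}\Theta_\nu(s)$. The tools come from de Branges' Sonine spaces, which consist of functions that vanish near the origin together with their Hankel transforms [13]. For the cosine transform, Burnol [14] expressed the associated entire function through the Mellin transform of a point mass plus a sharply truncated function. We borrow this ansatz, the integral equation behind it, and de Branges' device of dividing out zeros. Connes and Consani [15] showed that the corresponding ratio of Gamma functions, though not inner, is inner modulo compact operators.

A sharp truncation reproduces the ratio of Gamma functions in general only up to $O(1/s)$. Our task is to remove all power corrections, while prescribing the support exactly and keeping a large half-plane free of zeros.

Fix $c>0$, $0<\alpha<1$, an integer $n\ge2$, and a number $\mu$ with $1<\mu<1/\alpha$. We call a function *Gevrey* if $|f^{(k)}|\le C^{k+1}k!^{\mu}$ on each compact set. This class contains the analytic functions and cutoff functions, and it is closed under products and under composition with analytic maps [16]. Choose two even Gevrey functions $\chi$ and $h$. The first satisfies $0\le\chi\le1$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. The second vanishes on $[-c,c]$ and is positive elsewhere.

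Let $\mathcal G$ be the space of functions $\beta$ that vanish on $[0,1)$, are smooth on $[1,\infty)$, and satisfy there

$$
|(p\,\partial_p)^k\beta(p)|\le C_m^{k+1}\,k!^{\mu}\,p^{-m}\qquad\text{for all }k,m\ge0 .
\tag{12}
$$

A jump at $p=1$ is allowed. Let $\mathcal G_0$ be the subspace on which $\beta$ and all its derivatives vanish at $p=1$. We write the Hankel transform as

$$
(Ff)(x)=\int_0^\infty f(p)\,j(xp)\,p^{2\nu+1}dp,\qquad j(x)=x^{-\nu}J_\nu(x).
$$

It is unitary on $L^2(p^{2\nu+1}dp)$, and $F^2=1$. The function $j$ is even and entire, and $|j(x)|\le C\min(1,x^{-\nu-1/2})$ for $x>0$.

To each $\beta\in\mathcal G$ we attach the functions

$$
g=j+F\beta,\qquad B(s)=1+\int_1^\infty\beta(p)\,p^{\nu+is}dp,
\tag{13}
$$

$$
A(s)=\Theta_\nu(s)B(-s),\qquad \mathcal E(s)=\Gamma\Big(\frac{\nu+1-is}{2}\Big)B(s).
\tag{14}
$$

The function $B$ is entire. One integration by parts shows that $B\to1$ as $|s|\to\infty$, uniformly in each half-plane $\operatorname{Im}s\ge-m$. If $\beta\in\mathcal G_0$, we can integrate by parts $k$ times and obtain $|B-1|\le C^{k+1}k!^\mu|\nu+1+is|^{-k}$. Optimizing over $k$ gives, in each such half-plane,

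$$
B(s)=1+O\big(e^{-a|s|^{1/\mu}}\big)\quad\text{with some }a>0\qquad(\beta\in\mathcal G_0).
\tag{15}
$$

Note also that $A$ is entire if and only if $\mathcal E$ is. Both statements mean that $B$ vanishes at the points $-i(\nu+1+2k)$, $k=0,1,\dots$.

These functions are linked by the equivalence

$$
g=0\text{ on }[0,\ell]\iff A\text{ is entire and }\ell^{-is}A(s)\text{ is bounded for }\operatorname{Im}s\ge0 .
\tag{16}
$$

For its proof, observe that $|g(x)|\le C\min(1,x^{-\nu-1/2})$. Fubini's theorem and (6) give

$$
A(s)=\int_0^\infty g(x)\,x^{\nu+is}dx,\qquad 1/2<\operatorname{Im}s<\nu+1 .
\tag{17}
$$

If $g=0$ on $[0,\ell]$, the integral is holomorphic for all $\operatorname{Im}s>1/2$, so $A$ has no poles. The integral also bounds $\ell^{-is}A$ for $\operatorname{Im}s\ge1$, while Stirling's formula bounds it for $0\le\operatorname{Im}s\le1$. For the converse, fix $\tau\in(1/2,\nu+1)$. On the real axis, $A(s+i\tau)$ is the Fourier transform of the square-integrable function $g(e^y)e^{(\nu+1-\tau)y}$. Thus $\ell^{-is}A(s+i\tau)$ is bounded and holomorphic with square-integrable boundary values, and so belongs to $H^2$. The Paley–Wiener theorem gives $g(e^y)=0$ for $y<\log\ell$.

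We shall find, in three steps, a real $\beta\in\mathcal G_0$ with two properties: $g$ vanishes on $[0,c]$ but on no longer interval $[0,\ell]$, and $\mathcal E$ has no zeros in $\operatorname{Im}s\ge-n$.

The first step is to prescribe $F\beta$ on $[0,2c]$. Put $\chi_c(x)=\chi(x/2c)$. The operator $\chi_cF\chi$ is Hilbert–Schmidt, and its norm is smaller than one. Otherwise the norm one would be attained on some vector $\phi$, and $F\chi\phi$ would be a non-zero entire function vanishing for $x>4c$. For any even Gevrey function $f$, the first of the equations

$$
b=\chi_c\,(f+F\chi Fb),\qquad Tf:=(1-\chi)Fb
\tag{18}
$$

can therefore be solved for $b$ by a convergent Neumann series. The second defines a linear map $T$ which preserves reality. Since $FTf=b-F\chi Fb$, we have

$$
FTf=f\quad\text{on }[0,2c].
\tag{19}
$$

We must check that $Tf\in\mathcal G_0$. The function $F\chi Fb$ is even and entire, and each of its derivatives is bounded on $[0,4c]$ by a multiple of the $L^2$ norm of $b$. Hence $b$ is even, Gevrey and compactly supported, with $\|b\|_{C^m}\le C_m\|f\|_{C^m[0,4c]}$. Integration by parts gives $p^2Fb=FLb$ and $p\,\partial_pFb=FXb$, where

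$$
L=-\partial_x^2-\frac{2\nu+1}{x}\,\partial_x,\qquad X=-x\,\partial_x-2\nu-2 .
$$

Consequently,

$$
p^{2m}\,|(p\,\partial_p)^kFb|\le C\sup|L^mX^kb|\le C_m\|X^kb\|_{C^{2m}}\le (C'_m)^{k+1}k!^\mu .
\tag{20}
$$

The second inequality uses $\phi'(x)/x=\int_0^1\phi''(\theta x)\,d\theta$ for even $\phi$. The third holds because $X^kb$ is the $k$-th $a$-derivative, at $a=0$, of the Gevrey function $e^{-(2\nu+2)a}b(e^{-a}x)$. Thus $Tf\in\mathcal G_0$. The case $k=0$ also gives

$$
|Tf(p)|\le C_m\,p^{-2m}\,\|f\|_{C^{2m}[0,4c]} .
\tag{21}
$$

Now put $\beta_0=-Tj$, and give the functions (13), (14) the same index as $\beta$. By (19), $g_0=0$ on $[0,2c]$. By (16), $A_0$ and $\mathcal E_0$ are entire.

The second step removes the zeros. Since $B_0\to1$, the function $\mathcal E_0$ has only finitely many zeros $z_1,\dots,z_d$ in $\operatorname{Im}s\ge-n$, counted with multiplicity. They are zeros of $B_0$ of at least the same multiplicity. Define

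$$
B_1(s)=Y(s)B_0(s),\qquad Y(s)=\prod_{k=1}^d\frac{s+i(n+1)}{s-z_k}.
\tag{22}
$$

This function is again of the form (13). Indeed, if $B(z)=0$, an exchange of integrations shows that

$$
\frac{B(s)}{s-z}=\int_1^\infty\left[\,i\int_1^\infty\beta(pq)\,q^{\nu+iz}dq\right]p^{\nu+is}dp ,
$$

and the bracket satisfies (12) whenever $\beta$ does. Each factor of $Y$ has the form $1+\mathrm{const}/(s-z_k)$. Applying the identity $d$ times therefore produces $\beta_1\in\mathcal G$.

Because $\beta_0$ is real, the zeros are symmetric under $z\to-\bar z$. Hence $B_1(-\bar s)=\overline{B_1(s)}$, and $\beta_1$ is real. By construction, $\mathcal E_1=Y\mathcal E_0$ is entire and has no zeros in $\operatorname{Im}s\ge-n$. Moreover, $A_1(s)=Y(-s)A_0(s)$ is entire, and $Y$ is bounded outside a compact set. Using (16) in both directions, we find that $g_1$ still vanishes on $[0,2c]$.

The division may have spoiled the smoothness at $p=1$. The third step repairs this and fixes the support. For $\delta>0$ let

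$$
\rho_\delta(p)=\chi\Big(\frac{p-1}{\delta}\Big)\beta_1(p),\qquad
\beta=\beta_1-\rho_\delta+T(F\rho_\delta+\delta h).
\tag{23}
$$

The function $F\rho_\delta$ is even and entire, so $T$ can be applied, and $\beta$ is a real element of $\mathcal G_0$. By (19),

$$
g=\delta h\quad\text{on }[0,2c].
\tag{24}
$$

This is the first required property, and it implies that $A$ and $\mathcal E$ are entire.

The function $\rho_\delta$ is uniformly bounded and supported in $[1,1+2\delta]$. Hence $F\rho_\delta=O(\delta)$ in every $C^m[0,4c]$. By (21), $\int|\beta-\beta_1|\,p^m dp=O(\delta)$ for every $m$. As $\delta\to0$, it follows that $B\to B_1$ uniformly in every half-plane $\operatorname{Im}s\ge-m$. Then $\mathcal E\to\mathcal E_1$ locally uniformly, where the maximum principle is used near the poles of the Gamma function.

In the half-plane $\operatorname{Im}s\ge-n$ we have $|B_1|\ge1/2$ outside a compact set, and on that compact set $|\mathcal E_1|$ has a positive minimum. For small $\delta$, therefore, $\mathcal E$ has no zeros in this half-plane. We fix such a $\delta$.

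The new radius operator is defined by (5) with

$$
\Theta(s)=\frac{A(s)}{B(s)}=\Theta_\nu(s)\,U(s)=2^{is}\,\frac{\mathcal E(-s)}{\mathcal E(s)},
\qquad U(s)=\frac{B(-s)}{B(s)} .
\tag{25}
$$

For real $s$ we have $B(-s)=\overline{B(s)}$, so $|\Theta|=1$. In the closed upper half-plane both $B$ and $1/B$ are bounded. Thus $\ell^{-is}\Theta$ is bounded there exactly when $\ell^{-is}A$ is. By (16) and (24), this happens exactly when $\ell\le c$. According to (8), the core constant is $c$.

It remains to exhibit $\hat r^2$ as an ordering of $D^2/M^2$. The last form of $\Theta$ in (25) shows that it is holomorphic and has no zeros for $|\operatorname{Im}s|\le n$. Since $U\to1$ at infinity in this strip,

$$
C^{-1}(1+|s|)^{-\operatorname{Im}s}\le|\Theta(s)|\le C\,(1+|s|)^{-\operatorname{Im}s},\qquad|\operatorname{Im}s|\le n .
\tag{26}
$$

For $\psi\in C_0^\infty(\mathbf R_+)$, the product $\Theta\tilde\psi$ is holomorphic and rapidly decreasing in the strip. Hence $\psi$ lies in the domain of $\hat r^n$, and $\hat r^2\psi$ has the Mellin transform $\Theta(s-2i)\tilde\psi(s-2i)/\Theta(s)$. This means that $\hat r^2\psi=M^{-1}W(D)M^{-1}\psi$, where

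$$
W(s)=\frac{\Theta(s-i)}{\Theta(s+i)}=(s^2+\nu^2)\,\frac{U(s-i)}{U(s+i)} .
$$

The relations $\Theta(-s)=1/\Theta(s)$ and $\Theta(-\bar s)=\overline{\Theta(s)}$ show that $W$ is even and equals $|\Theta(s-i)|^2$ on the real axis. Thus $w(s)=W(s)-s^2-\nu^2$ is real, even and smooth. By (15) and $1/\mu>\alpha$, both $w$ and $U-1$ are $O(e^{-|s|^\alpha})$.

No boundary condition has to be added to this expression. If $\phi$ is in the domain of $\hat r^2$, then $\Theta\tilde\phi$ extends holomorphically to $-2<\operatorname{Im}s<0$, with uniformly bounded $L^2$ norms on horizontal lines. By (26), the same is true of $\tilde\phi$. Hence $\phi$ is in the domain of $M^{-2}$, and $\|\hat r^2\phi\|=\|\Theta(D-2i)M^{-2}\phi\|$. Again by (26), the graph norm of $\hat r^2$ is equivalent to $\|\phi\|+\|(1+D^2)M^{-2}\phi\|$. Cutting off and mollifying in $\log p$ approximates $\phi$ in this norm by elements of $C_0^\infty(\mathbf R_+)$.

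Together with (9), we have proved the following result, in which $\hbar$ is restored.

**Theorem.** *Let $\nu>-1/2$, $c>0$, $0<\alpha<1$, and let $n\ge2$ be an integer. There is a radius operator $\hat r$ with these properties.*

*(a) The states that never enter $r<\varepsilon$ are exactly those with energy at most $c\hbar/\varepsilon$. Inequality (1) holds for all states and all times.*

*(b) Its multiplier satisfies $\Theta(s)-\Theta_\nu(s)=O(e^{-|s|^\alpha})$.*

*(c) The space $C_0^\infty(\mathbf R_+)$ lies in the domain of $\hat r^n$. On this space $\hat r^2$ is essentially self-adjoint and equals*

$$
\hat r^2=M^{-1}\big[D^2+\hbar^2\nu^2+\hbar^2w(D/\hbar)\big]M^{-1},
\tag{27}
$$

*where $w$ is real, even and smooth, and $w(s)=O(e^{-|s|^\alpha})$.*

*No radius operator satisfies (a) and (b) with $\alpha=1$.*

The added term in (27) is at most of order $\hbar^2/M^2$, like an ordinary ordering ambiguity. At any fixed non-zero value of $D$, it vanishes to all orders in $\hbar$.

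If only (a) and (b) are required, the change can also be made uniformly small. For $c\to0$, omit the last two steps and take $\beta=T(\delta h-j)$, so that (24) still holds. Fix $m$ with $2m>\nu+1$, and choose $\delta$ such that $\|\delta h\|_{C^{2m}[0,4c]}\le1$. The Hilbert–Schmidt norm of $\chi_cF\chi$ and the $L^2$ norm of $b$ are now $O(c^{\nu+1})$. By (18), the function $b(2cx)$ is supported in $[-2,2]$ and bounded in $C^{2m}$, uniformly in $c$. Rescaling (20) gives

$$
|\beta(p)|\le C\,c^{2\nu+2}(1+cp)^{-2m}.
$$

Thus $|B-1|\le Cc^{\nu+1}$ in the closed upper half-plane, and $B$ has no zeros there for small $c$. Formula (25) again yields (a) and (b), and now

$$
\sup_{s\in\mathbf R}|\Theta(s)-\Theta_\nu(s)|\le C\,c^{\nu+1}.
\tag{28}
$$

This power is optimal. Take $\psi\propto p^{\nu+1}$ for $p\le1$ and $\psi=0$ otherwise. By (11), $\Psi_\nu(0,\cdot)$ has norm at least $C'c^{\nu+1}$ on $(0,c)$, whereas $\Psi(0,\cdot)$ vanishes there for any operator with core constant $c$. For $\nu=1/2$, a forbidden region can therefore be created while all radial probabilities of [1], for all states and times, change by $O(c^{3/2})$.

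We turn to the physical consequences. The bound (1) survives repeated observation. Suppose that one tests at arbitrary times $t_1<\dots<t_k$ whether $r<\varepsilon$. Since $Q_\varepsilon(1-P_\varepsilon(t))=Q_\varepsilon$, the probability that every answer is negative satisfies

$$
\big\|(1-P_\varepsilon(t_k))\cdots(1-P_\varepsilon(t_1))\psi\big\|^2\ge\|Q_\varepsilon\psi\|^2 .
$$

The right-hand side of (1) thus bounds the probability that the shell is *ever* found below $\varepsilon$. This bound tends to zero with $\varepsilon$ for every state. For the packets (10), it gives

$$
\mathrm{Prob}_t(r<\varepsilon)\le e^{-2\lambda c/\varepsilon}\sum_{k=0}^{2\kappa}\frac{(2\lambda c/\varepsilon)^k}{k!},
\tag{29}
$$

in place of the $\varepsilon^3$ law which follows from (11) for the ordering of [1].

Next, apply (1) to the vector $M^{l/2}\psi$ and integrate against $k\,\varepsilon^{-k-1}d\varepsilon$. The result is

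$$
\|\hat r^{-k/2}M^{l/2}\psi_t\|^2\le c^{-k}\langle M^{k+l}\rangle\qquad(k>0,\ l\ge0).
\tag{30}
$$

Outside the shell, every polynomial invariant of the Riemann tensor and its covariant derivatives is a polynomial in $GM$ and $1/r$. With the symmetric ordering in (30), all these invariants have expectation values bounded uniformly in time, provided the moments of the energy are finite. The same holds for the surface density $M/4\pi r^2$. On the states of energy at most $E$, they define bounded quadratic forms. For the Kretschmann scalar in the packets (10), which was infinite before, we obtain

$$
\langle K\rangle_t\le\frac{48G^2}{c^6}\,\langle M^8\rangle=\frac{48G^2}{c^6}\,\frac{(2\kappa+8)!}{(2\kappa)!\,(2\lambda)^8}.
\tag{31}
$$

Away from the bounce, the motion is that of the original theory. For $\psi\in C_0^\infty(\mathbf R_+)$, equation (2) gives $t\psi_t=(DM^{-1}\psi)_t-D(M^{-1}\psi)_t$. Iterating this identity and using $M^{-1}D=(D-i)M^{-1}$, we find

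$$
t^m\psi_t=\sum_{k=0}^m D^k\big(\pi_k(D)M^{-m}\psi\big)_t ,
$$

where the $\pi_k$ are polynomials of degree at most $m$. Every operator $(U(D)-1)D^k$ is bounded. With $\hbar$ restored, it follows that

$$
\|\Psi(t,\cdot)-\Psi_\nu(t,\cdot)\|\le C_m\Big(\frac{\hbar}{|t|}\Big)^m\sum_{k=0}^m\big\|(p\,\partial_p)^k\,p^{-m}\psi\big\|
\tag{32}
$$

for every $m$. For a fixed profile $\psi$, the classical shell reaches the singularity at $t=0$. At every other time, the two wave functions agree to all orders in $\hbar$. By density, the left-hand side of (32) tends to zero as $t\to\pm\infty$ for every state.

For $\nu=1/2$ one has

$$
\Psi_{1/2}(t,r)=i\Phi(t+r)-i\Phi(t-r),\qquad \Phi(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\psi(p)\,p^{-1/2}e^{-ipx}dp .
$$

Hence $\Psi$ approaches the ingoing wave $i\Phi(t+r)$ in norm as $t\to-\infty$, and the outgoing wave $-i\Phi(t-r)$ as $t\to+\infty$. Every state is totally reflected, with the same profile and phase as in [1].

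The shell can still pass below its Schwarzschild radius, and the threshold is now exact. Let $E$ be the upper end of the energy support of a state. By (7), the infimum of the radii accessible during its history is $c/E$. The region $r<2GE$ is therefore entered with positive probability at some time if and only if

$$
E>\sqrt{c/2}\;M_P,\qquad M_P=G^{-1/2}.
\tag{33}
$$

Moreover, replacing $\psi(p)$ by $\psi(p/a)$ multiplies all energies by $a$ and divides all radii at $t=0$ by $a$. For large $a$, the shell thus lies below its expected Schwarzschild radius at $t=0$ with probability arbitrarily close to one, and it re-expands nevertheless.

The origin of the forbidden region can be read off from (13). In [1], the zero at $r=0$ is attributed to destructive interference between an ingoing and an outgoing shell. The function $g$ superposes one such standing wave with its dilated copies, in such a way that the interference is complete on a whole interval. Division by $B$ restores orthonormality, and it preserves the cancellation because $B$ has no zeros in the upper half-plane. The price is that $w(D)$ is a superposition of dilatations, so the ordering is nonlocal.

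One may equally well leave the radius unchanged and regard (27) as an ordering of the Hamiltonian. Let $(I\psi)(p)=\psi(1/p)$ and $Z=I\,\Theta(D)$. The relation $\Theta(-s)\Theta(s)=1$ gives $Z^2=1$, so that $Z$ interchanges $M$ and $\hat r$. In the representation on $L^2(dr)$, where the radius acts by multiplication, we therefore have

$$
M^2=-\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2}+\frac1r\,w(D)\,\frac1r .
\tag{34}
$$

The theorem also applies to the marginally bound dust cloud of [4], and hence to marginal Oppenheimer–Snyder collapse and the flat Friedmann model with dust. For a cloud of radius $R$ and energy $E$, with $G=1$, put $x=\frac23R^{3/2}$ and $p=\sqrt{2E}$. In the measure $dx$, the regular modes of [4] are proportional to $\sqrt x\,J_\nu(px)$, where $\nu\ge0$ is fixed by their ordering. The variable $x$ is thus represented by $\hat r_\nu$. Evolution in dust time $\tau$ is multiplication by $e^{ip^2\tau/2}$. These phases generate all functions of $p$, and dilatations merely rescale $\tau$, so the derivation of (7) is unchanged. Each of these quantizations therefore has a counterpart, equal to it to all orders in $\hbar$, in which every state of energy at most $E$ satisfies

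$$
R^3\ge\frac{9c^2\hbar^2G}{8E}
\tag{35}
$$

with certainty at all times.

In conclusion, the collapsing shell admits scale-covariant quantizations in which every state of bounded energy stays a finite distance from the singularity. Hájíček provisionally hoped that the qualitative features of the model would not depend on the ordering [2]. For the orderings constructed here, this is true of the bounce but false of the curvature. All of them share one unitary evolution, so unitarity alone does not decide whether the curvature is finite. Equation (7) shows that scale covariance permits no minimal radius other than a multiple of $\hbar/E$, while (32) shows that no semiclassical expansion away from the bounce can determine the multiple. Which value of $c$, if any, a full theory of quantum gravity selects remains open.
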